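\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Gradient estimates for nearly insulating inclusions]{Optimal gradient estimates and asymptotics for nearly insulating inclusions in dimension greater than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two relatively strictly convex inclusions of conductivities $k_1,k_2$ lie at distance $\ve$ in a matrix of conductivity one in $\bR^n$, $n\ge3$. For perfect insulators the gradient of the potential is known to be $O(\ve^{(\alpha-1)/2})$, where $\alpha\in(0,1)$ is determined by the curvatures. We prove that for all $k_1,k_2\in(0,1]$ it is bounded by $C(\sqrt\ve+k_1+k_2+|x|)^{\alpha-1}$, in the matrix and in the inclusions, with $C$ independent of $\ve$, $k_1$, and $k_2$. This rate is attained for every pair of inclusions and generic boundary data. We also identify the leading term of the gradient in the narrow region. The results include perfect insulators as a limiting case.
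\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\bR^n$ be a bounded $C^2$ domain. It contains two $C^{2,\gamma}$ inclusions $D_1$ and $D_2$, $0<\gamma<1$, which stay away from $\partial\Omega$ and are at a small distance $\ve$ from each other. We write $\widetilde\Omega=\Omega\setminus\overline{D_1\cup D_2}$ for the matrix. Given $\varphi\in C^2(\partial\Omega)$, the voltage potential solves
\begin{equation}\label{global}
\begin{cases}
\dv(a\nabla u)=0&\text{in }\Omega,\\
u=\varphi&\text{on }\partial\Omega,
\end{cases}
\qquad a=k_1\chi_{D_1}+k_2\chi_{D_2}+\chi_{\widetilde\Omega}.
\end{equation}
The question is how the electric field $|\nabla u|$ depends on $\ve$ and on the conductivities $k_1,k_2$.

For fixed $k_1,k_2\in(0,\infty)$ the field is bounded independently of $\ve$. This is due to Bonnetier and Vogelius \cite{BV} for touching disks, to Li and Vogelius \cite{LV} in general, and to Li and Nirenberg \cite{LN} for systems. These bounds deteriorate when the conductivities tend to $0$ or $\infty$. For two disks in the plane the joint dependence is known: if $k_1,k_2\le1$, the sharp bound is of order $(\sqrt\ve+k_1+k_2)^{-1}$. See Ammari et al.\ \cite{AKL,AKLLL}, Dong and Li \cite{DL}, and Ji and Kang \cite{JK}, whose proofs use representation formulas special to disks.

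In dimensions $n\ge3$, sharp rates have been found for the extreme values of the conductivities. Bao, Li, and Yin settled the case $k_1=k_2=\infty$ in \cite{BLY1}. For insulators, $k_1=k_2=0$, they proved the bound $C\ve^{-1/2}$ in \cite{BLY2}. Yun \cite{Y} found the exact rate on the segment joining two balls in $\bR^3$, and the exponent $-1/2$ was improved by Li and Yang \cite{LY} and by Weinkove \cite{We}. Dong, Li, and Yang \cite{DLY} then proved the estimate
\begin{equation}\label{known}
|\nabla u(x)|\le C(\ve+|x'|^2)^{\frac{\alpha-1}2}\qquad(k_1=k_2=0)
\end{equation}
in the narrow region, with the optimal $\alpha$, for a class of inclusions that includes balls. In \cite{DLY2} they identified the exponent for general strictly convex inclusions and proved \eqref{known} with an arbitrarily small loss. Li and Zhao \cite{LZ} removed the loss. For other approaches see \cite{Ch,Ma}. The lower bounds in \cite{DLY,DLY2,LZ} require symmetric inclusions, and those in \cite{DLY2,LZ} also require a parity property of an eigenfunction. The survey \cite[Section 3.1]{DYs} lists the asymptotic expansion of $\nabla u$ for insulators as an open problem.

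When $k_1=0$ and $k_2=\infty$ the gradient stays bounded \cite{JK,DY}. Finite material parameters have recently been considered in two related models: imperfect interfaces, with conductivities bounded from below, in \cite{DYZ}, and linear elasticity in \cite{LZh}. We are not aware of an earlier estimate for \eqref{global} in dimensions $n\ge3$ that is sharp in $\ve$ and the conductivities together.

In this paper we prove such an estimate for $k_1,k_2\le1$, and a uniform bound when $1$ lies between $k_1$ and $k_2$. We also remove the symmetry assumptions from the lower bound and find the leading term of $\nabla u$. The case $k_1,k_2>1$, whose limit is the perfect conductivity problem, is not treated.

Write $x=(x',x_n)$ and $\nabla'=\nabla_{x'}$. We choose coordinates so that, in a ball $B_{R_0}$, the inclusion $D_1$ is the region above $\Gamma_+$ and $D_2$ is the region below $\Gamma_-$, where
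$$
\Gamma_\pm=\{x_n=f_\pm(x')\},\qquad f_+=\frac\ve2+f,\qquad f_-=-\frac\ve2+g.
$$
The functions $f,g$ are $C^{2,\gamma}$ in $\{|x'|<R_0\}$ and satisfy, for some $\sigma>0$,
\begin{equation}\label{fg}
f(0')=g(0')=0,\qquad\nabla f(0')=\nabla g(0')=0,\qquad f(x')-g(x')\ge\sigma|x'|^2.
\end{equation}
Set
$$
\delta=f_+-f_-,\qquad q(x')=\tfrac12\,x'\cdot D^2(f-g)(0')x',\qquad
\Omega_r=\{f_-<x_n<f_+,\ |x'|<r\}.
$$
Following \cite{DLY2}, let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of
$$
-\dv_{\bS^{n-2}}\big(q(\xi)\nabla_{\bS^{n-2}}Y\big)=\lambda q(\xi)Y\quad\text{on }\bS^{n-2}.
$$
Let $Y_0,Y_1,\dots$ be corresponding eigenfunctions, orthonormal for $\langle Y,Z\rangle=\int_{\bS^{n-2}}qYZ\,d\xi$, and let $\cE$ be the eigenspace of $\lambda_1$. Put
\begin{equation}\label{alpha}
\alpha_i=\frac{-(n-1)+\sqrt{(n-1)^2+4\lambda_i}}2,\qquad\alpha=\alpha_1.
\end{equation}
Using $\xi_1,\dots,\xi_{n-1}$ in the Rayleigh quotient and summing gives $\lambda_1\le n-2$, with equality when $q$ is radial. Hence $0<\alpha<1$, and $1-\alpha$ has a positive lower bound depending only on $n$. Finally, define
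\begin{equation}\label{rho}
k=\min\{1,k_1+k_2\},\qquad\rho=\sqrt\ve+k.
\end{equation}

\begin{theorem}\label{thm_upper}
Let $n\ge3$, $\ve\in(0,1/4)$, and $k_1,k_2\in(0,\infty)$ with $\min\{k_1,k_2\}\le1$. Assume \eqref{fg}, and let $u\in H^1(B_{R_0})$ be a bounded solution of $\dv(a\nabla u)=0$. Then
\begin{equation}\label{main}
|\nabla u(x)|\le C\|u\|_{L^\infty(B_{R_0})}\big(\sqrt\ve+k+|x|\big)^{\alpha-1}\qquad\text{for }x\in B_{R_0/2}\setminus(\Gamma_+\cup\Gamma_-).
\end{equation}
The constant $C$ depends only on $n$, $R_0$, $\gamma$, $\sigma$, and an upper bound of $\|f\|_{C^{2,\gamma}}+\|g\|_{C^{2,\gamma}}$. In particular, it is independent of $\ve$, $k_1$, and $k_2$.
\end{theorem}

Thus the rate in \eqref{known} persists while $k_1+k_2\lesssim\sqrt\ve$, and the growth stops at $(k_1+k_2)^{\alpha-1}$ when the inclusions come closer.

For the global statements we fix the shapes. Let $D_1^0,D_2^0$ be $C^{2,\gamma}$ domains whose closures lie in $\Omega$ and meet only at the origin. Near the origin they are given by $x_n>f$ and $x_n<g$, with $f,g$ as in \eqref{fg}. We assume that $\Omega^0=\Omega\setminus\overline{D_1^0\cup D_2^0}$ is connected, and for small $\ve>0$ we take
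$$
D_1=D_1^0+(0',\ve/2),\qquad D_2=D_2^0-(0',\ve/2).
$$

\begin{corollary}\label{cor}
Let $n\ge3$ and $\min\{k_1,k_2\}\le1$. The solution of \eqref{global} satisfies
$$
|\nabla u(x)|\le C\|\varphi\|_{C^2(\partial\Omega)}(\rho+|x|)^{\alpha-1}\quad\text{a.e. in }\Omega,
$$
where $C$ depends only on $\Omega$, $D_1^0$, and $D_2^0$.
\end{corollary}

This estimate cannot be improved for any pair of inclusions.

\begin{theorem}\label{thm_lower}
Let $n\ge3$ and $k_1,k_2\in(0,1]$, and let $u$ solve \eqref{global}.

\textup{(i)} There is a bounded linear map $\varphi\mapsto Y_\varphi$ from $C^2(\partial\Omega)$ onto $\cE$, determined by $\Omega$, $D_1^0$, $D_2^0$, with the following property. If $Y_\varphi\ne0$, there are $c,K,r_0>0$, independent of $\ve,k_1,k_2$, such that
\begin{equation}\label{lower}
\sup_{x\in\Omega_{R_0},\,|x'|=r}|\nabla u(x)|\ge cr^{\alpha-1}\qquad\text{whenever }K\rho\le r\le r_0.
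\end{equation}
In particular, for an open dense set of data $\varphi$, the norm $\|\nabla u\|_{L^\infty(\widetilde\Omega)}$ is comparable to $\rho^{\alpha-1}$ for all small $\rho$.

\textup{(ii)} Let $\Omega=B_5$ and $\varphi=x_1$, and let $D_1,D_2$ be the unit balls centered at $(0',\pm(1+\ve/2))$. Then $\lambda_1=n-2$, and for all $\ve\in(0,1/4)$ and $k_1,k_2\in(0,1]$,
$$
\frac1{C(n)}(\sqrt\ve+k_1+k_2)^{\alpha-1}\le\|\nabla u\|_{L^\infty(\widetilde\Omega)}\le C(n)(\sqrt\ve+k_1+k_2)^{\alpha-1}.
$$
\end{theorem}

The leading term of $u$ is described by a problem in the half space $\bR^n_+=\{z_n>0\}$. Given $\mu_0,\mu_1\ge0$, we look for $\Phi\in C(\overline{\bR^n_+})$ with
\begin{equation}\label{profile}
\begin{cases}
\Delta\Phi=0&\text{in }\bR^n_+,\\
\dv'\big((\mu_0^2+q(z'))\nabla'\Phi\big)+\mu_1\partial_n\Phi=0&\text{on }\{z_n=0\},\\
\Phi(0)=0,\quad\sup|z|^{1-\alpha}|\nabla\Phi(z)|<\infty.
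\end{cases}
\end{equation}
The boundary condition is understood in the weak sense \eqref{weak} below. For the trace of $\Phi$ it reads $-\dv((\mu_0^2+q)\nabla\Phi)+\mu_1(-\Delta)^{1/2}\Phi=0$ in $\bR^{n-1}$.

\begin{theorem}\label{thm_profile}
Let $n\ge3$, $\varphi\in C^2(\partial\Omega)$, and $\mu_0,\mu_1\ge0$. Problem \eqref{profile} has exactly one solution such that $r^{-\alpha}\Phi(r\xi,0)\to Y_\varphi(\xi)$ as $r\to\infty$. Let $u$ solve \eqref{global} along a sequence of parameters $\ve,k_1,k_2,s>0$ with
$$
s\to0,\qquad\frac{\sqrt\ve}s\to\mu_0,\qquad\frac{k_1+k_2}s\to\mu_1.
$$
Then $s^{-\alpha}(u(sz)-u(0))\to\Phi(z',|z_n|)$ locally uniformly in $\bR^n$. If, along the sequence, points $x\in\Omega_{R_0}$ satisfy $x'/s\to z'$ and $\mu_0+\mu_1+|z'|>0$, then
\begin{equation}\label{gradlimit}
s^{1-\alpha}\nabla u(x)\to\big(\nabla'\Phi(z',0),\,0\big).
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
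Perfect insulators are a limiting case. Let $w$ be a bounded $H^1$ solution of the insulated problem, extended to the inclusions as an $H^1$ function with the same bound. Let $u$ solve $\dv(a\nabla u)=0$ with $k_1=k_2$ and with the boundary values of $w$. Testing both equations with $u-w$ gives $\int_{\widetilde\Omega}|\nabla(u-w)|^2\le k_1\int|\nabla w|^2$. For fixed $\ve$ and $k_1\to0$, Lemma \ref{lem_one} upgrades this to $C^1$ convergence in the narrow region. Hence Theorem \ref{thm_upper} contains the estimates \eqref{known} of \cite{DLY,LZ}, and \eqref{lower} and \eqref{gradlimit} hold for $k_1=k_2=0$ as well.

In that case we obtain, for $x\in\Omega_{R_0}$ and $\ve+|x'|\to0$,
$$
\nabla u(x)=\ve^{\frac{\alpha-1}2}\Big(\nabla\Phi\Big(\frac{x'}{\sqrt\ve}\Big),0\Big)+o\Big((\ve+|x'|^2)^{\frac{\alpha-1}2}\Big).
$$
Here $\Phi$ solves $\dv((1+q)\nabla\Phi)=0$ in $\bR^{n-1}$ and is asymptotic to $P(r\xi)=r^\alpha Y_\varphi(\xi)$. To see this, take $s=\sqrt\ve$ if $|x'|/\sqrt\ve$ stays bounded, and $s=|x'|$ if it tends to infinity. In the second case the limit profile has trace $P$, and $\nabla\Phi-\nabla P=o(r^{\alpha-1})$ by interior estimates.
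\end{remark}

We briefly describe the proof of Theorem \ref{thm_upper}. At a length scale $r$, the narrow region conducts tangentially with strength $\ve+r^2$, and the inclusions with strength $kr$. On scales below $\rho+|x|$ we prove a Lipschitz estimate by comparison with a flat medium of three layers. Approximation by laminates goes back to \cite{LV,LN}, and we sum the approximations as in Wang's proof of the Schauder estimates \cite{Wa}. The main new step is Lemma \ref{lem_approx}, which makes the comparison uniform in the contrast. On scales above $\rho$ we average $u$ across the narrow region and expand in eigenfunctions, as in \cite{DLY,DLY2}. There both $\ve$ and the current entering the inclusions cause relative errors of size $\rho/r$. These are summable over dyadic scales, so the exponent $\alpha$ is reached without loss.

Sections \ref{sec2}, \ref{sec3}, and \ref{sec4} contain the proofs of Theorems \ref{thm_upper}, \ref{thm_lower}, and \ref{thm_profile}.

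\section{Proof of Theorem \ref{thm_upper}}\label{sec2}

In this section, constants depend only on the quantities listed in Theorem \ref{thm_upper}. After a reflection we may assume $k_2\le k_1$, so that
\begin{equation}\label{order}
k_2\le1,\qquad\min\{1,k_1\}\ge k/2.
\end{equation}
Fix $R_1\le\min\{R_0,1/2\}$ such that $|\nabla f|,|\nabla g|\le1/2$ for $|x'|<R_1$, and write $\rho_x=\rho+|x|$.

By a solution we mean a bounded weak solution of $\dv(a\nabla u)=0$. For fixed positive $\ve,k_1,k_2$, solutions are continuous, and they are locally $C^{1,\beta}$ up to $\Gamma_\pm$ from each side, for some $\beta=\beta(n)\in(0,1)$; see \cite{LV}. We use this fact only qualitatively. On $\Gamma_\pm$, $|\nabla u|$ stands for the larger of the two one-sided limits.

The theorem follows from two propositions.

\begin{proposition}\label{prop_lip}
Let $u$ be a solution in $B_r(x)\subset B_{R_1}$, where $r\le\rho_x/2$. Then
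$$
|\nabla u(x)|\le\frac Cr\osc_{B_r(x)}u.
$$
\end{proposition}

\begin{proposition}\label{prop_decay}
There is $R_2\in(0,R_1]$ such that if $u$ is a solution in $B_R$ and $\rho\le r\le R\le R_2$, then
$$
\osc_{B_r}u\le C\Big(\frac rR\Big)^\alpha\osc_{B_R}u.
$$
\end{proposition}

Proposition \ref{prop_lip} rests on three lemmas. The first is a standard estimate at a single interface. We include the proof to show that the constant does not depend on the contrast.

\begin{lemma}\label{lem_one}
Let $u$ be a solution in a ball $B_r(x)\subset B_{R_0}$ that meets at most one of $\Gamma_\pm$. Then, for $D=D_1$, $D_2$, or $\widetilde\Omega$,
$$
\|\nabla u\|_{L^\infty(B_{r/2}(x))}+r^\beta[\nabla u]_{C^\beta(D\cap B_{r/2}(x))}\le\frac Cr\osc_{B_r(x)}u.
$$
\end{lemma}

\begin{proof}
By interior estimates for harmonic functions and a covering argument, it suffices to treat a ball of small radius $r$ centered on the interface. After a rigid motion and a dilation, the ball is $B_1$ and the interface is $\{x_n=\psi(x')\}$ with $\|\psi\|_{C^2}\le Cr$. Let $\kappa_\pm$ be the conductivities on the two sides divided by their sum. In the half ball $B_{1/2}^+$, the functions $u_\pm(y)=u(y',\psi(y')\pm y_n)$ solve $\dv(A_\pm\nabla u_\pm)=0$, where $\|A_\pm-I\|_{C^\beta}\le Cr$. Put
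$$
U=\kappa_+u_++\kappa_-u_-,\qquad V=u_+-u_-,\qquad F_\pm=(I-A_\pm)\nabla u_\pm.
$$
Then $\Delta U=\dv(\kappa_+F_++\kappa_-F_-)$ and $\Delta V=\dv(F_+-F_-)$. On $\{y_n=0\}$ the transmission conditions become $\partial_nU=(\kappa_+F_++\kappa_-F_-)\cdot e_n$ and $V=0$. Let $\|\cdot\|_*$ be the $C^\beta$ norm of a gradient, weighted in the usual way by the distance to $\partial B_{1/2}$. The Schauder estimates for the Neumann and Dirichlet problems give
$$
\|\nabla U\|_*+\|\nabla V\|_*\le C\osc_{B_1}u+Cr\big(\|\nabla u_+\|_*+\|\nabla u_-\|_*\big).
$$
Since $u_\pm=U\pm\kappa_\mp V$ and $0<\kappa_\pm<1$, the last term is absorbed when $r$ is small.
\end{proof}

Because $f$ and $g$ are Lipschitz, a ball $B_r(x)\subset B_{R_0}$ can meet both $\Gamma_+$ and $\Gamma_-$ only if
\begin{equation}\label{both}
\delta(x')+|x_n-f_-(x')|\le Cr.
\end{equation}

The next two lemmas concern the flat medium. Let $Q_r=\{|y'|<r,\ |y_n|<r\}$, and for $h>0$ let
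$$
b(y_n)=k_2\chi_{(-\infty,0)}+\chi_{(0,h)}+k_1\chi_{(h,\infty)}.
$$

\begin{lemma}\label{lem_flat}
If $r\ge4h$ and $\dv(b\nabla w)=0$ in $Q_r$, then
$$
\|\nabla w\|_{L^\infty(Q_{r/2})}+r\|D^2_{y'}w\|_{L^\infty(Q_{r/2})}\le\frac{C(n)}r\osc_{Q_r}w.
$$
\end{lemma}

\begin{proof}
We may assume $r=1$ and $|w|\le1$. The function $w$ is smooth up to the interfaces in each layer, and its tangential derivatives solve the same equation. We use Bernstein's method. Let $\zeta\in C_c^\infty(Q_1)$ equal $1$ on $Q_{3/4}$ and be independent of $y_n$ for $|y_n|\le1/2$. For $i<n$ let
$$
W=\zeta^2(\partial_iw)^2+Lw^2.
$$
If $L=L(n)$ is large, then $\Delta W\ge0$ in each layer. Both $W$ and $b\partial_nW$ are continuous across the interfaces, because $\partial_n\zeta=0$ there. Hence $\dv(b\nabla W)\ge0$, and the maximum principle gives $|\partial_iw|\le\sqrt L$ in $Q_{3/4}$. The same argument applied to $\partial_iw$ bounds $D^2_{y'}w$ in $Q_{1/2}$.

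It follows that $\partial_n^2w=-\Delta'w$ is bounded in each layer of $Q_{1/2}$. The two outer layers have thickness at least $1/4$, so $\partial_nw$ is bounded there by interpolation. Finally $\partial_nw(y',0+)=k_2\partial_nw(y',0-)$ and $k_2\le1$, so $\partial_nw$ is bounded in the middle layer too.
\end{proof}

In the following lemma the error $F$ may be large in the middle layer.

\begin{lemma}\label{lem_approx}
Let $r\ge4h$, $0<\eta\le1$, and $N>0$. Suppose that $v$ is Lipschitz in $Q_{2r}$ and satisfies
$$
\dv(b\nabla v)=\dv(bF),\qquad|\nabla'v|\le N,\qquad|F|\le N\eta\Big(1+\frac{kr}h\chi_{(0,h)}(y_n)\Big).
$$
Then there is a solution $w$ of $\dv(b\nabla w)=0$ in $Q_r$ with $\|v-w\|_{L^\infty(Q_r)}\le C(n)N\eta^{1/4}r$.
\end{lemma}

\begin{proof}
By scaling, let $r=N=1$. Split the tangential part of $F=(F',F_n)$ as $F'=F^1+F^2$, where $|F^1|\le\eta$ and $|F^2|\le\eta kh^{-1}\chi_{(0,h)}$. Let a subscript $s$ denote mollification in $y'$ alone at the scale $s=\eta^{1/4}$. This operation commutes with the equation, and $|v-v_s|\le s$. Define in $Q_1$
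$$
Z(y)=\int_0^{y_n}\Big(F_{n,s}(y',t)+\frac1{b(t)}\int_0^t\dv'F^2_s(y',\tau)\,d\tau\Big)dt.
$$
Since $b=1$ on the support of $F^2$, we have $\partial_n(b\partial_nZ)=\partial_n(bF_{n,s})+b\dv'F_s^2$. Therefore
\begin{equation}\label{corrected}
\dv\big(b\nabla(v_s-Z)\big)=b\,(\dv'F^1_s-\Delta'Z)\quad\text{in }Q_1.
\end{equation}
The inner integral in the definition of $Z$ vanishes for $t<0$. For $t>0$ it is at most $C\eta k/s$, while $b(t)\ge k/2$ by \eqref{order}. Also $\int_{-1}^1\sup_{y'}|F_n|\,dy_n\le3\eta$. Each further derivative in $y'$ costs a factor $C/s$. Thus $Z$ is Lipschitz, and
$$
|Z|\le C\eta s^{-1},\qquad|\dv'F^1_s|+|\Delta'Z|\le C\eta s^{-3}.
$$
Let $w$ solve $\dv(b\nabla w)=0$ in $Q_1$ with $w=v_s-Z$ on $\partial Q_1$. Since $\dv(b\nabla(1-|y'|^2))=-2(n-1)b$, the comparison principle and \eqref{corrected} give $|v_s-Z-w|\le C\eta s^{-3}$. Hence $|v-w|\le s+C\eta s^{-3}\le C\eta^{1/4}$.
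\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_lip}]
We first show that if $B_r(x)\subset B_{R_1}$, $r\le\rho_x$, and $N=\|\nabla u\|_{L^\infty(B_r(x))}$ is finite, then
\begin{equation}\label{pre}
|\nabla u(x)|\le CM,\qquad\text{where }M=\frac1r\osc_{B_r(x)}u+\Big(\frac r{\rho_x}\Big)^{1/8}N.
\end{equation}
Let $h=\delta(x')$ and $t=\max\{h,|x_n-f_-(x')|\}$. If $r\le160t$, then by \eqref{both} Lemma \ref{lem_one} applies in $B_{cr}(x)$ for a small constant $c$, and \eqref{pre} follows. Assume from now on that $r>160t$. We have $\sqrt\ve+|x'|\le C\sqrt h$ and $|x|\le C\sqrt h+\rho_x/160$, so
\begin{equation}\label{rhox}
\rho_x\le C(k+\sqrt h).
\end{equation}

We flatten both interfaces by the map $X(y)=(x'+y',T(y))$, where
$$
T(y)=\begin{cases}
f_-(x'+y')+y_n,&y_n\le0,\\
f_-(x'+y')+y_n\,\delta(x'+y')/h,&0\le y_n\le h,\\
f_+(x'+y')+y_n-h,&y_n\ge h.
\end{cases}
$$
The vector $\nabla'T$ is a convex combination of $\nabla f$ and $\nabla g$, so
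\begin{equation}\label{X}
|X(y)-X(0)-y|\le|y'|/2.
\end{equation}
Let $r_j=2^{-j}r/10$, and let $J$ be the largest integer with $r_J\ge16t$. By \eqref{X}, $X(Q_{2r_0})\subset B_r(x)$. The function $v=u\circ X$ satisfies $|\nabla'v|\le2N$. Changing variables in the weak formulation gives $\dv(b\nabla v)=\dv(bF)$, where
$$
F'=(1-\partial_nT)\nabla'u+\partial_nu\,\nabla'T,\qquad F_n=(\partial_nT-1)\partial_nu+\nabla'T\cdot\nabla'u,
$$
and $\nabla u$ is evaluated at $X(y)$.

Let $0\le j\le J$ and $\eta_j=(r_j/\rho_x)^{1/2}$. Since $h\le r_j\le1$ and $\rho_x\le2$, we have in $Q_{2r_j}$
$$
|\nabla'T|\le C(\sqrt h+r_j)\le C\eta_j,\qquad|\partial_nT-1|\le\frac{Cr_j(\sqrt h+r_j)}h\chi_{(0,h)}(y_n).
$$
We claim that
\begin{equation}\label{key}
r_j(\sqrt h+r_j)\le C\eta_j(h+kr_j).
\end{equation}
This is equivalent to $\sqrt{r_j\rho_x}\,(\sqrt h+r_j)\le C(h+kr_j)$. If $k\le\sqrt h$, then $r_j\le\rho_x\le C\sqrt h$ by \eqref{rhox}, and the left side of the last inequality is at most $Ch$. If $k>\sqrt h$, then $r_j\le\rho_x\le Ck$, and it is at most $C(\sqrt{hkr_j}+kr_j)$. This proves \eqref{key}.

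Lemma \ref{lem_approx} now provides solutions $w_j$ of $\dv(b\nabla w_j)=0$ in $Q_{r_j}$ with
\begin{equation}\label{wj}
\|v-w_j\|_{L^\infty(Q_{r_j})}\le CN\eta_j^{1/4}r_j,\qquad0\le j\le J.
\end{equation}
By Lemma \ref{lem_flat}, $\|\nabla w_0\|_{L^\infty(Q_{r_0/2})}\le CM$ and
\begin{equation}\label{wjdiff}
\|\nabla(w_j-w_{j-1})\|_{L^\infty(Q_{r_j/2})}\le CN\eta_j^{1/4},\qquad1\le j\le J.
\end{equation}
Summing the geometric series gives $|\nabla w_J|\le CM$ in $Q_{r_J/2}$. By \eqref{X}, $B_t(x)\subset X(Q_{r_J/2})$. Since $r_J<32t$, \eqref{wj} yields $\osc_{B_t(x)}u\le CMt$. Lemma \ref{lem_one} in $B_{ct}(x)$ then gives \eqref{pre}.

It remains to remove $N$ from \eqref{pre}. Let $B_r(x)$ be as in the proposition. Decreasing $r$ slightly, we may assume that $\nabla u$ is bounded there. Put $d(z)=r-|z-x|$ and $S=\sup_{B_r(x)}d\,|\nabla u|$. For $z\in B_r(x)$ we have $\rho_z\ge\rho_x-r\ge r$. Applying \eqref{pre} in $B_{\theta d(z)}(z)$, with $0<\theta\le1/2$, we obtain
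$$
S\le C\theta^{-1}\osc_{B_r(x)}u+C\theta^{1/8}S.
$$
The proposition follows by choosing $\theta$ small.
\end{proof}

For Proposition \ref{prop_decay} we need a lemma on the operator $\dv(q\nabla\,\cdot\,)$ in $\bR^{n-1}$. Let $\|\cdot\|$ be the norm associated with $\langle\cdot,\cdot\rangle$, and let $\Pi$ be the orthogonal projection onto $\cE$.

\begin{lemma}\label{lem_modes}
Let $W$ be Lipschitz and let $F,G$ be bounded, all with compact support in $\bR^{n-1}$. Suppose that
$$
\dv(q\nabla W)=\dv F+G,\qquad\frac{|F(x')|}{|x'|}+|G(x')|\le H(|x'|).
$$
Set $W_i(r)=\langle W(r\,\cdot),Y_i\rangle$ and $I(r)=r^{1-n}\int_0^rH(s)s^{n-2}\,ds$. Then for $j\ge1$ and $0<r\le t$,
\begin{align}
\Big(\sum_{i\ge j}W_i(r)^2\Big)^{1/2}&\le CI(r)+Cr^{\alpha_j}\int_r^\infty\frac{H(s)}{s^{1+\alpha_j}}\,ds,\label{m1}\\
r|W_0'(r)|&\le C\big(H(r)+I(r)\big)\quad\text{for a.e. }r,\label{m2}\\
\Big\|\frac{\Pi W(r\,\cdot)}{r^\alpha}-\frac{\Pi W(t\,\cdot)}{t^\alpha}\Big\|&\le C\Big(\frac{I(r)}{r^\alpha}+\frac{I(t)}{t^\alpha}+\int_r^t\frac{H(s)}{s^{1+\alpha}}\,ds\Big).\label{m3}
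\end{align}
\end{lemma}

\begin{proof}
For $i\ge1$, let $p_i(s)=r^{1-n}(s/r)^{\alpha_i}$ if $s\le r$, and $p_i(s)=s^{1-n}(r/s)^{\alpha_i}$ if $s\ge r$. Then $(s^np_i')'=\lambda_is^{n-2}p_i$ for $s\ne r$, and $s^np_i'$ drops by $2\alpha_i+n-1$ at $s=r$. Testing the equation with $p_i(s)Y_i(\xi)$, where $x'=s\xi$, gives
\begin{equation}\label{green}
(2\alpha_i+n-1)W_i(r)=\int_0^\infty\!\!\int_{\bS^{n-2}}\Big(p_i'\,F\cdot\xi\,Y_i+\frac{p_i}sF\cdot\nabla_\xi Y_i-p_iGY_i\Big)d\xi\,s^{n-2}ds.
\end{equation}
For $i\ge j$ we have
$$
p_i\le p_j,\qquad s|p_i'|+\sqrt{\lambda_i}\,p_i\le2(2\alpha_i+n-1)p_j.
$$
The families $\{Y_i\}$ and $\{\lambda_i^{-1/2}\nabla_\xi Y_i\}$ are orthonormal in $L^2(q\,d\xi)$. By the inequalities of Minkowski and Bessel, the left side of \eqref{m1} is therefore at most $C\int_0^\infty p_jHs^{n-2}\,ds$. This proves \eqref{m1}.

If $\lambda_i=\lambda_1$, then $r^{-\alpha}p_i(s)$ does not depend on $r$ for $s\ge r$. Divide \eqref{green} by $r^\alpha$ and subtract the same identity at $t$. The integrals over $s>t$ cancel, and \eqref{m3} follows. Finally, radial test functions give
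$$
r^nW_0'(r)=Y_0\Big(\int_{|x'|=r}F\cdot\xi+\int_{|x'|<r}G\Big),
$$
which implies \eqref{m2}.
\end{proof}

We apply the lemma to vertical averages. For a function $w$ on the narrow region, let $\overline w(x')=\int_0^1w(x',f_-+t\delta)\,dt$. By the chain rule,
\begin{equation}\label{avg}
\big|\nabla\overline w-\overline{\nabla'w}\big|\le C|x'|\,\overline{|\nabla w|}.
\end{equation}
Let $u$ be a solution in $B_R$, where $2\rho\le R\le R_1$. In particular, $k=k_1+k_2$. Write $\omega(r)=\osc_{B_r}u$, and let $\Lambda(s)$ be the supremum of $|\nabla u|$ on $\{|x'|=s,\ f_-\le x_n\le f_+\}$. Points of this set satisfy
\begin{equation}\label{size}
|x|\le\tfrac32s+\tfrac12\rho.
\end{equation}
Proposition \ref{prop_lip}, with radius $(s+\rho)/2$, gives
\begin{equation}\label{Lambda}
\Lambda(s)\le C\,\frac{\omega(2s+\rho)}{s+\rho}\qquad\text{for }s\le R/4.
\end{equation}

Multiply $\Delta u=0$ by a test function of $x'$ and integrate over the narrow region. On $\Gamma_\pm$, the normal derivative from the matrix equals $k_i$ times the one from the inclusion. Hence $\dv(\delta\,\overline{\nabla'u})=G$ with $|G|\le Ck\Lambda(|x'|)$. Equivalently,
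$$
\dv(q\nabla\overline u)=\dv F+G,\qquad F=q\nabla\overline u-\delta\,\overline{\nabla'u}.
$$
By \eqref{avg}, $|F|\le C(\ve+|x'|^{2+\gamma})\Lambda(|x'|)$. Let $\zeta(x')$ be a standard cutoff that equals $1$ for $|x'|\le R/8$ and is supported in $\{|x'|<R/4\}$. Then $W=\zeta\,(\overline u-u(0))$ satisfies
$$
\dv(q\nabla W)=\dv\big(\zeta F+(\overline u-u(0))q\nabla\zeta\big)+\zeta G+\delta\,\overline{\nabla'u}\cdot\nabla\zeta.
$$
Since $\ve/s+k\le(s+\rho)\rho/s$, \eqref{Lambda} shows that Lemma \ref{lem_modes} applies to $W$ with
\begin{equation}\label{H}
H(s)=C\Big(\frac\rho s+s^\gamma\Big)\omega(2s+\rho)\chi_{(0,R/4)}(s)+C\omega(R)\chi_{(R/8,R/4)}(s).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_decay}]
Let $\tau\in(0,1/2)$ be a small number, to be fixed at the end. Until then, constants do not depend on $\tau$. Take $R_2$ so small that $R_2^\gamma\le\tau$, and put
$$
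r_*=\rho/\tau,\qquad\ell=\rho/\tau^2.
$$
Since $\omega$ is nondecreasing, it suffices to assume $R>8\ell$ and $\omega(R)=R^\alpha$, and to bound
$$
N=\sup_{\ell\le r\le R}r^{-\alpha}\omega(r).
$$
Note that $\omega(2s+\rho)\le CN(s+\ell)^\alpha$ for $s\le R/4$.

We begin with the narrow region. Let $r_*\le r\le R/8$. From \eqref{H} and $n\ge3$,
$$
I(r)\le CN\Big(\frac\rho r+r^\gamma\Big)(r+\ell)^\alpha,\qquad r^\alpha\int_r^\infty\frac{H(s)}{s^{1+\alpha}}\,ds\le C(1+\tau N)(r+\ell)^\alpha.
$$
Let $c_*$ be the mean of $\overline u(r_*\,\cdot)$ with respect to $q\,d\xi$. Using \eqref{m1} with $j=1$, and integrating \eqref{m2} from $r_*$ to $r$, we get
$$
\|\overline u(r\,\cdot)-c_*\|\le C(1+\tau N)(r+\ell)^\alpha.
$$
By \eqref{Lambda}, the Lipschitz constant of $\overline u(r\,\cdot)$ on $\bS^{n-2}$ is at most $CN(r+\ell)^\alpha$. We use the interpolation inequality
$$
\|\phi\|_{L^\infty(\bS^{n-2})}\le C\theta\operatorname{Lip}\phi+C\theta^{-\frac{n-2}2}\|\phi\|,\qquad0<\theta<1,
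$$
with $\theta=\tau^{2/n}$. We also have $|u-\overline u|\le\delta\Lambda(r)\le C\tau N(r+\ell)^\alpha$ when $|x'|=r$. With $N_1=\tau^{-1}+\tau^{2/n}N$, it follows that
\begin{equation}\label{gapbound}
|u(x)-c_*|\le CN_1(|x'|+\ell)^\alpha\qquad\text{if }f_-\le x_n\le f_+,\quad r_*\le|x'|\le R/8.
\end{equation}

Next we pass to the inclusions. Let $\psi(x)=x_n+\kappa|x|$. Where $\psi>0$,
$$
\Delta\psi^\alpha\le\alpha\psi^{\alpha-2}\big[-(1-\alpha)(1-\kappa)^2+(n-1)\kappa(1+\kappa)\big]\le0
$$
for a small $\kappa=\kappa(n)>0$. If $R_2$ is small, then $\kappa|x|/2\le\psi\le2|x|$ in $D_1\cap B_{R_2}$. We claim that in $D_1\cap(B_{R/8}\setminus B_{2r_*})$,
\begin{equation}\label{barrier}
|u-c_*|\le CN_1(\ell^\alpha+\psi^\alpha)+N\ell^\alpha\Big(\frac{2r_*}{|x|}\Big)^{n-2}.
\end{equation}
The right side is superharmonic, so it is enough to check the boundary. On the part lying on $\Gamma_+$ we have $|x'|\ge r_*$ by \eqref{size}, and \eqref{gapbound} applies. On $\partial B_{2r_*}$ we have $|u-c_*|\le\omega(\ell)\le N\ell^\alpha$. On $\partial B_{R/8}$ we have $|u-c_*|\le R^\alpha$. This proves \eqref{barrier}. The same bound holds in $D_2$ with $x_n$ replaced by $-x_n$.

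For $|x|\ge\ell$, the last term in \eqref{barrier} is at most $2\tau N\ell^\alpha$. Hence $|u-c_*|\le CN_1r^\alpha$ on all of $\partial B_r$ when $\ell\le r\le R/8$, and the maximum principle gives $\omega(r)\le CN_1r^\alpha$. For $R/8\le r\le R$ we have $\omega(r)\le8r^\alpha$. Therefore
$$
N\le C\tau^{-1}+C\tau^{2/n}N,
$$
and we conclude by fixing $\tau$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Assume $\|u\|_{L^\infty(B_{R_0})}=1$. If $\rho_x\le R_2/2$, the two propositions give
$$
|\nabla u(x)|\le C\rho_x^{-1}\osc_{B_{2\rho_x}}u\le C\rho_x^{\alpha-1}.
$$
If $\rho_x>R_2/2$, we only need $|\nabla u(x)|\le C$. For $|x|\le R_2/2$ this is Proposition \ref{prop_lip} with $r=R_2/4$. For $|x|>R_2/2$, \eqref{both} shows that a ball of fixed small radius about $x$ meets at most one interface, and Lemma \ref{lem_one} applies.
\end{proof}

Corollary \ref{cor} follows from the theorem and the maximum principle. Away from the origin one uses Lemma \ref{lem_one} along $\partial D_1\cup\partial D_2$ and the usual estimates for harmonic functions near $\partial\Omega$.

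\section{Optimality}\label{sec3}

We prove Theorem \ref{thm_lower} by following the quantity
$$
A_u(r)=r^{-\alpha}\,\Pi\,\overline u(r\,\cdot)\in\cE
$$
from large scales to small ones. Let $\Omega^0_r=\{g<x_n<f,\ |x'|<r\}$. For a function $w$ on $\Omega^0$, both $\overline w$ and $A_w$ are formed with $\ve=0$.

\begin{lemma}\label{lem_A}
Let $R\le R_2$ and $0<r\le t\le R/8$.

\textup{(a)} If $u$ is a solution in $B_R$ and $\rho\le r$, then
$$
\|A_u(r)-A_u(t)\|\le C\Big(\frac\rho r+t^\gamma\Big)R^{-\alpha}\osc_{B_R}u.
$$

\textup{(b)} Let $U=\Omega^0\cap B_R$. If $w\in H^1(B_R)\cap C(\overline{B_R})$ satisfies $\int_U\nabla w\cdot\nabla\psi=0$ for all $\psi\in H^1_0(B_R)$, then
$$
\|A_w(r)-A_w(t)\|\le Ct^\gamma R^{-\alpha}\osc_Uw.
$$
\end{lemma}

\begin{proof}
(a) Normalize $\omega(R)=R^\alpha$. By Proposition \ref{prop_decay}, the function in \eqref{H} is at most $C(\rho/s+s^\gamma)(s+\rho)^\alpha$ for $s<R/8$. Now apply \eqref{m3}.

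(b) Truncating $w$ at its infimum and supremum over $U$, we may assume $\osc_{B_R}w=\osc_Uw$. Let $u$ be the solution in $B_R$ with $u-w\in H^1_0(B_R)$, for positive parameters $\ve,k_1,k_2$. Then $\osc_{B_R}u\le\osc_Uw$. Since $a=1$ on $U$, testing both equations with $u-w$ gives
$$
\int_U|\nabla(u-w)|^2\le\int_{B_R\setminus U}a|\nabla w|^2\to0\qquad\text{as }\rho\to0.
$$
By Proposition \ref{prop_lip}, the functions $u$ are uniformly Lipschitz on compact subsets of $B_{R/2}\setminus\{0\}$. A subsequence converges locally uniformly there, and the limit differs from $w$ by a constant on the connected set $\Omega^0_{R/4}$. Since $\Pi$ annihilates constants, (b) follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
\textbf{Step 1.} We define $Y_\varphi$ and prove \eqref{lower}.

By Corollary \ref{cor}, the solutions of \eqref{global} are bounded in $W^{1,p}(\Omega)$ for some $p>n$. As $\rho\to0$, we have $a\to\chi_{\Omega^0}$ almost everywhere. So along subsequences $u$ converges, uniformly and weakly in $H^1$, to a function $u^0$ with
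\begin{equation}\label{u0}
u^0=\varphi\ \text{ on }\partial\Omega,\qquad\int_{\Omega^0}\nabla u^0\cdot\nabla\psi=0\quad\text{for all }\psi\in H^1_0(\Omega).
\end{equation}
Since $\Omega^0$ is connected, \eqref{u0} determines $u^0$ on $\Omega^0$. Hence $u^0|_{\Omega^0}$ is linear in $\varphi$, and $A_u(t)\to A_{u^0}(t)$ as $\rho\to0$ for each fixed $t$. By Lemma \ref{lem_A}(b), the limit
$$
Y_\varphi=\lim_{t\to0}A_{u^0}(t)
$$
exists and is a bounded linear function of $\varphi$. The two parts of the lemma give, for $\rho\le r\le t\le R_2/8$,
\begin{equation}\label{AY}
\|A_u(r)-Y_\varphi\|\le C\|\varphi\|_{L^\infty}\Big(\frac\rho r+t^\gamma\Big)+\|A_u(t)-A_{u^0}(t)\|.
\end{equation}
Suppose $Y_\varphi\ne0$. Fix $t=r_0$ small, and then $K$ large. If $K\rho\le r\le r_0$, then $\rho\le r_0/K$, and \eqref{AY} gives $\|A_u(r)\|\ge\|Y_\varphi\|/2$. On the other hand, by \eqref{avg},
\begin{equation}\label{Agrad}
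r^\alpha\|A_u(r)\|\le C\osc_{\bS^{n-2}}\overline u(r\,\cdot)\le Cr\sup_{x\in\Omega_{R_0},\,|x'|=r}|\nabla u(x)|.
\end{equation}
This proves \eqref{lower}.

\textbf{Step 2.} Let $Y\in\cE$ with $\|Y\|=1$, and let $P(r\xi)=r^\alpha Y(\xi)$, so that $\dv(q\nabla P)=0$ in $\bR^{n-1}$. We show that for every small $R$ there is $\varphi$ with
\begin{equation}\label{runge}
\|\nabla(u^0-P)\|_{L^2(\Omega^0_R)}\le CR^{\gamma+\alpha+\frac{n-1}2},
\end{equation}
where $C$ does not depend on $R$. We use the duality argument familiar from Runge approximation \cite{Lax}.

Let $\cV$ be the completion of $\{\psi|_{\Omega^0}:\psi\in C_c^\infty(\Omega)\}$ in the norm $\|\nabla\psi\|_{L^2(\Omega^0)}$. For small $s$, the Lipschitz open set $\Omega^0\setminus\overline{\Omega^0_s}$ is connected, because $\Omega^0$ and $\Omega^0_{2s}\setminus\overline{\Omega^0_s}$ are. By the Poincar\'e inequality, $\cV$ maps continuously into $H^1$ of this set, and its elements vanish on $\partial\Omega$.

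Let $\Theta$ be the component of $\nabla P$ in $L^2(\Omega^0_R;\bR^n)$ that is orthogonal to all the gradients $\nabla u^0$, $\varphi\in C^2(\partial\Omega)$. Let $z\in\cV$ solve
\begin{equation}\label{z}
\int_{\Omega^0}\nabla z\cdot\nabla\psi=\int_{\Omega^0_R}\Theta\cdot\nabla\psi\qquad\text{for all }\psi\in\cV.
\end{equation}
Then $\|\nabla z\|_{L^2}\le\|\Theta\|_{L^2}$. Let $\Psi\in C_c^\infty(\bR^n)$ be supported near $\partial\Omega$, and take $\varphi=\Psi|_{\partial\Omega}$. Using $\psi=u^0-\Psi$ in \eqref{z}, together with \eqref{u0} and the choice of $\Theta$, we find $\int_{\Omega^0}\nabla z\cdot\nabla\Psi=0$. Thus the extension of $z$ by zero is harmonic across $\partial\Omega$. By unique continuation, $z=0$ in $\Omega^0\setminus\overline{\Omega^0_R}$.

Now take for $\psi$ in \eqref{z} the product of $P$ with a function in $C_c^\infty(\Omega)$ that equals $1$ on $\Omega^0_R$. This gives
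$$
\|\Theta\|_{L^2}^2=\int_{\Omega^0_R}\Theta\cdot\nabla P=\int_{\Omega^0_R}\nabla z\cdot\nabla P=\int_{|x'|<R}(f-g)\,\overline{\nabla'z}\cdot\nabla P\,dx'.
$$
Let $\zeta(x')$ be a cutoff that equals $1$ for $|x'|\le R$ and is supported in $\{|x'|<2R\}$. The identity $\int q\nabla P\cdot\nabla(\zeta\overline\psi)\,dx'=0$ holds for smooth $\psi$, and by \eqref{avg} it extends to $\psi\in\cV$. Hence $\int_{|x'|<R}q\nabla P\cdot\nabla\overline z\,dx'=0$. By \eqref{avg} again,
$$
\big|(f-g)\overline{\nabla'z}-q\nabla\overline z\big|\le C|x'|^\gamma(f-g)\overline{|\nabla z|}.
$$
Therefore $\|\Theta\|_{L^2}^2\le CR^\gamma\|\nabla P\|_{L^2(\Omega^0_R)}\|\nabla z\|_{L^2}$, and so $\|\Theta\|_{L^2}\le CR^{\gamma+\alpha+(n-1)/2}$. Since $\|\Theta\|_{L^2}$ is the distance from $\nabla P$ to the space of gradients $\nabla u^0$, \eqref{runge} follows.

\textbf{Step 3.} We show that $\varphi\mapsto Y_\varphi$ is onto.

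Let $\varphi$ be as in \eqref{runge}. The mean of $|\nabla u^0|^2$ over $\Omega^0_R\setminus\Omega^0_{R/8}$ is at most $CR^{2\alpha-2}$. The map
$$
x\mapsto\Big(x',\,R^2\,\frac{x_n-g}{f-g}\Big)
$$
takes this set onto a slab of height $R^2$ over an annulus, and it is bi-Lipschitz uniformly in $R$. As in \cite{BLY2}, repeated even reflection produces a solution of a uniformly elliptic equation in divergence form on a cylinder of height $R$. The Poincar\'e inequality and local boundedness \cite[Theorem 8.17]{GT} show that the oscillation of $u^0$ on $\Omega^0_{3R/4}\setminus\Omega^0_{R/4}$ is at most $CR^\alpha$.

Let $M$ be the supremum of $u^0$ on this last set. Test \eqref{u0} with $\zeta(u^0-M)_+$, where $\zeta\in C_c^\infty(B_{3R/4})$ equals $1$ on $B_{R/2}$. This shows $u^0\le M$ in $\Omega^0_{R/4}$. The infimum is treated in the same way, so $\osc_{\Omega^0\cap B_{R/2}}u^0\le CR^\alpha$. By Lemma \ref{lem_A}(b),
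$$
\|Y_\varphi-A_{u^0}(t)\|\le CR^\gamma\qquad\text{for }t\le R/16.
$$
On the other hand, by \eqref{avg} and \eqref{runge},
$$
\lambda_1\int_{R/32}^{R/16}\|A_{u^0}(t)-Y\|^2\,t^{2\alpha+n-2}\,dt\le\int_{|x'|<R}q\,|\nabla(\overline{u^0}-P)|^2\,dx'\le CR^{2\gamma+2\alpha+n-1}.
$$
Thus $\|A_{u^0}(t)-Y\|\le CR^\gamma$ for some $t\le R/16$. For small $R$ we obtain $\|Y_\varphi-Y\|\le1/2$. So no unit vector of $\cE$ is orthogonal to the range of the map, and (i) is proved.

\textbf{Step 4.} Proof of (ii).

The upper bound is Corollary \ref{cor}. For the lower bound we adapt the comparison used in \cite{DLY}. The solution $u$ is odd in $x_1$. Let $\nu$ be the outer normal of $D_i$. For nonnegative $\psi\in H^1_0(B_5\cap\{x_1>0\})$,
$$
\int a\nabla x_1\cdot\nabla\psi=-\sum_{i=1}^2(1-k_i)\int_{\partial D_i\cap\{x_1>0\}}\psi\,\nu_1\le0.
$$
Hence $x_1$ is a subsolution, and $u\ge x_1$ where $x_1>0$. It follows that $\partial_1u(0)\ge1$. Since $\xi_1\in\cE$, it also follows that $\|A_u(t)\|\ge ct^{1-\alpha}$.

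The spheres are smooth, so we may take $\gamma\in(1-\alpha,1)$. By Lemma \ref{lem_A}(a),
$$
\|A_u(K\rho)\|\ge ct^{1-\alpha}-Ct^\gamma-C/K\qquad\text{if }K\ge1,\quad K\rho\le t\le R_2/8.
$$
Fix $t$ small and then $K$ large, both depending only on $n$, so that the right side is positive. If $K\rho\le t$, the lower bound follows from \eqref{Agrad} with $r=K\rho$. If $K\rho>t$, it follows from $\partial_1u(0)\ge1$.
\end{proof}

\section{Proof of Theorem \ref{thm_profile}}\label{sec4}

The boundary condition in \eqref{profile} means that
\begin{equation}\label{weak}
\int_{\{z_n=0\}}(\mu_0^2+q)\nabla'\Phi\cdot\nabla'\psi\,dz'+\mu_1\int_{\bR^n_+}\nabla\Phi\cdot\nabla\psi\,dz=0
\end{equation}
for all $\psi\in C_c^\infty(\bR^n)$. We first show that a solution is determined by its leading term at infinity.

\begin{lemma}\label{lem_liouville}
For every solution $\Phi$ of \eqref{profile} there are $Y\in\cE$ and $c\in\bR$ such that
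\begin{equation}\label{far}
\Phi(r\xi,0)=r^\alpha Y(\xi)+c+O(r^{\alpha-1})\qquad\text{as }r\to\infty.
\end{equation}
If $Y=0$, then $\Phi\equiv0$.
\end{lemma}

\begin{proof}
Away from the origin, the trace of $\Phi$ satisfies $\dv(q\nabla\Phi)=\dv F+G$, where $F=-\mu_0^2\nabla'\Phi$ and $G=-\mu_1\partial_n\Phi(\cdot,0+)$ are $O(|z'|^{\alpha-1})$. Multiply the trace by a cutoff that equals $1$ for $2\le|z'|\le R$ and is supported in $\{1<|z'|<2R\}$. Lemma \ref{lem_modes} applies to the product, with
$$
H(s)=Cs^{\alpha-1}\chi_{(1,2R)}(s)+CR^\alpha\chi_{(R,2R)}(s).
$$
For $2<r<R$ we have $I(r)\le Cr^{\alpha-1}$. Now let $R\to\infty$.

By \eqref{m3}, $r^{-\alpha}\Pi\Phi(r\,\cdot,0)=Y+O(1/r)$ for some $Y\in\cE$. By \eqref{m2}, the mean of $\Phi(r\,\cdot,0)$ is $c+O(r^{\alpha-1})$ for some $c$. To estimate the remaining modes, use \eqref{m1} with the first $j$ such that $\alpha_j>\alpha$. The outer cutoff contributes $Cr^{\alpha_j}R^{\alpha-\alpha_j}$, which tends to zero, and the rest is $O(r^{\alpha-1})$. This proves \eqref{far} in $L^2(\bS^{n-2})$. The function $\Phi-r^\alpha Y-c$ satisfies the same equation as the trace of $\Phi$, so local boundedness \cite[Theorem 8.17]{GT} on rescaled annuli gives \eqref{far} pointwise.

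Suppose $Y=0$. Since $\Phi$ is harmonic and grows sublinearly, it is the Poisson integral of its trace. Hence $\Phi\to c$ at infinity in $\overline{\bR^n_+}$. For $t>0$, the functions $\psi=(\pm(\Phi-c)-t)_+$ have compact support. They are admissible in \eqref{weak}, because cutting them off in $B_\theta$ produces an error $O(\theta^{n-3+\alpha})$. We obtain $\int_{\{z_n=0\}}q|\nabla'\psi|^2=0$. Thus the trace of $\Phi$ equals $c$, and $\Phi\equiv c=\Phi(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_profile}]
Uniqueness follows from Lemma \ref{lem_liouville}. Existence follows from Step 1, since every pair $(\mu_0,\mu_1)$ arises from some sequence of parameters.

\textbf{Step 1.} Convergence of $\tilde u(z)=s^{-\alpha}(u(sz)-u(0))$.

By Corollary \ref{cor}, $|\nabla\tilde u|\le C|z|^{\alpha-1}$. So a subsequence converges, locally uniformly and weakly in $H^1_{\rm loc}(\bR^n)$, to a function $\Phi$ with the same bound and with $\Phi(0)=0$. The limit is harmonic in both half spaces. In each of them it is the Poisson integral of its trace, so it is even in $z_n$. The rescaled vertical averages converge to $\Phi(\cdot,0)$ locally uniformly and weakly in $H^1_{\rm loc}(\bR^{n-1})$.

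Let $\psi\in C_c^\infty(\bR^n)$, and let $d(x)$ be the distance from $x_n$ to the interval $[f_-(x'),f_+(x')]$. Test \eqref{global} with $\psi(x'/s,d(x)/s)$ and divide by $s^{n-1+\alpha}$. Since $s^{-2}\delta(sz')\to\mu_0^2+q(z')$, \eqref{avg} shows that the integral over the narrow region tends to the first term of \eqref{weak}. The integral over $D_i$ equals
$$
\frac{k_i}s\Big(\int_{\bR^n_+}\nabla\Phi\cdot\nabla\psi\,dz+o(1)\Big).
$$
Thus $\Phi$ solves \eqref{profile}. Next, use \eqref{AY} at the radius $sr$, where $r>\mu_0+\mu_1$. Passing to the limit and then letting $t\to0$, we get
$$
\|r^{-\alpha}\Pi\Phi(r\,\cdot,0)-Y_\varphi\|\le C/r.
$$
So $Y=Y_\varphi$ in \eqref{far}. By uniqueness, the whole sequence converges.

\textbf{Step 2.} The normal component in \eqref{gradlimit}.

We argue as in \cite{DLY}. By the transmission condition and Corollary \ref{cor}, on the matrix side of $\Gamma_\pm$ we have
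$$
|\partial_nu|\le C(k+|x'|)\rho_x^{\alpha-1}\le C.
$$
Since $\partial_nu$ is harmonic, the maximum principle gives $|\partial_nu|\le C$ in $\Omega_{R_2/2}$. Hence $s^{1-\alpha}\partial_nu(x)\to0$.

\textbf{Step 3.} The tangential components in \eqref{gradlimit}.

We return to the proof of Proposition \ref{prop_lip} at the point $x$, with $r=\rho_x/2$. Here $N\le C\rho_x^{\alpha-1}$ and $\eta_j^{1/4}\le2^{-j/8}$. Moreover $x=X(0',y_n)$ with $0<y_n<h\le C\rho_x^2$. In particular, $r_J$ is comparable to $h$, and $J\to\infty$ along the sequence. For a unit vector $e\in\bR^{n-1}$ and a small $\theta>0$, put
$$
m_j=\frac{v(\theta r_je,y_n)-v(0',y_n)}{\theta r_j},\qquad0\le j\le J.
$$
By \eqref{X} and \eqref{wj}, $\osc_{Q_{r_j}}w_j\le CNr_j$. So Lemma \ref{lem_flat} gives $|D^2_{y'}w_j|\le CN/r_j$ in $Q_{r_j/2}$, and
$$
|m_j-\partial_ew_j(0',y_n)|\le CN\big(\theta+\theta^{-1}2^{-j/8}\big).
$$
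By \eqref{wjdiff}, $|\partial_e(w_j-w_J)(0',y_n)|\le CN2^{-j/8}$. The H\"older estimate of Lemma \ref{lem_one} in $B_{ch}(x)$, together with $|\nabla'T|\le C\rho_x$, gives $|m_J-\partial_eu(x)|\le CN(\theta^\beta+\rho_x)$. Altogether,
\begin{equation}\label{quot}
|\partial_eu(x)-m_j|\le C\rho_x^{\alpha-1}\big(\theta^\beta+\theta^{-1}2^{-j/8}+\rho_x\big).
\end{equation}

Along the sequence, $\rho_x/s\to L=\mu_0+\mu_1+|z'|>0$. Let $p$ be a limit point of the bounded sequence $s^{1-\alpha}\nabla'u(x)$. Multiply \eqref{quot} by $s^{1-\alpha}$, and use Step 1 with $j$ and $\theta$ fixed. With $t=\theta2^{-j}L/20$, we obtain
$$
\Big|p\cdot e-\frac{\Phi(z'+te,0)-\Phi(z',0)}t\Big|\le CL^{\alpha-1}\big(\theta^\beta+\theta^{-1}2^{-j/8}\big).
$$
Every small $t>0$ can be written in this form with $\theta$ comparable to $2^{-j/16}$. The right side then tends to zero with $t$, uniformly in $e$. Hence $\Phi(\cdot,0)$ is differentiable at $z'$ and $p=\nabla'\Phi(z',0)$. This proves \eqref{gradlimit}.
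\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLLL} H. Ammari, H. Kang, H. Lee, J. Lee, and M. Lim, \emph{Optimal estimates for the electric field in two dimensions}, J. Math. Pures Appl. \textbf{88} (2007), 307--324.

\bibitem{AKL} H. Ammari, H. Kang, and M. Lim, \emph{Gradient estimates for solutions to the conductivity problem}, Math. Ann. \textbf{332} (2005), 277--286.

\bibitem{BLY1} E. S. Bao, Y.Y. Li, and B. Yin, \emph{Gradient estimates for the perfect conductivity problem}, Arch. Ration. Mech. Anal. \textbf{193} (2009), 195--226.

\bibitem{BLY2} E. S. Bao, Y.Y. Li, and B. Yin, \emph{Gradient estimates for the perfect and insulated conductivity problems with multiple inclusions}, Comm. Partial Differential Equations \textbf{35} (2010), 1982--2006.

\bibitem{BV} E. Bonnetier and M. Vogelius, \emph{An elliptic regularity result for a composite medium with ``touching'' fibers of circular cross-section}, SIAM J. Math. Anal. \textbf{31} (2000), 651--677.

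\bibitem{Ch} S. Chen, \emph{The maximum principle and optimal gradient estimates of solutions to the insulated conductivity problem}, arXiv:2611.06016.

\bibitem{DL} H. Dong and H. Li, \emph{Optimal estimates for the conductivity problem by Green's function method}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 1427--1453.

\bibitem{DLY} H. Dong, Y.Y. Li, and Z. Yang, \emph{Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, J. Eur. Math. Soc., doi:10.4171/JEMS/1432; arXiv:2110.11313.

\bibitem{DLY2} H. Dong, Y.Y. Li, and Z. Yang, \emph{Gradient estimates for the insulated conductivity problem: the non-umbilical case}, J. Math. Pures Appl. (2024); arXiv:2203.10081.

\bibitem{DY} H. Dong and Z. Yang, \emph{Optimal estimates for transmission problems including relative conductivities with different signs}, Adv. Math. \textbf{428} (2023).

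\bibitem{DYs} H. Dong and Z. Yang, \emph{Recent developments on elliptic equations from composites}, arXiv:2604.03584.

\bibitem{DYZ} H. Dong, Z. Yang, and H. Zhu, \emph{The conductivity problem with imperfect bonding interfaces and finite internal conductivities}, arXiv:2610.05708.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{JK} Y.-G. Ji and H. Kang, \emph{Spectrum of the Neumann--Poincar\'e operator and optimal estimates for transmission problems in the presence of two circular inclusions}, Int. Math. Res. Not. (2023).

\bibitem{Lax} P. D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

\bibitem{LZh} H. Li and J. Zhang, \emph{Gradient concentration in elasticity with nearly touching cavities or inclusions of finite stiffness}, arXiv:2611.38661.

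\bibitem{LZ} H. Li and Y. Zhao, \emph{Optimal gradient estimates for the insulated conductivity problem with general convex inclusions case}, arXiv:2404.17201.

\bibitem{LN} Y.Y. Li and L. Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. \textbf{56} (2003), 892--925.

\bibitem{LV} Y.Y. Li and M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. \textbf{153} (2000), 91--151.

\bibitem{LY} Y.Y. Li and Z. Yang, \emph{Gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, Math. Ann. \textbf{385} (2023); arXiv:2012.14056.

\bibitem{Ma} L. Ma, \emph{A simple proof for the insulated conductivity problem and application to flat boundaries}, arXiv:2604.17314.

\bibitem{Wa} X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B \textbf{27} (2006), 637--642.

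\bibitem{We} B. Weinkove, \emph{The insulated conductivity problem, effective gradient estimates and the maximum principle}, Math. Ann. \textbf{385} (2023), 1--16.

\bibitem{Y} K. Yun, \emph{An optimal estimate for electric fields on the shortest line segment between two spherical insulators in three dimensions}, J. Differential Equations \textbf{261} (2016), 148--188.

\end{thebibliography}

\end{document}
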